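\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\setlist{itemsep=2pt,topsep=4pt}
\setlist[enumerate]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pp}{{\perp\perp}}
\title{A $\sigma$-Complete Orthomodular Lattice with No Completion,\\
and the Set Theory of the Completion Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that there is a computable orthomodular lattice that embeds into a
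$\kappa$-complete orthomodular lattice for every cardinal $\kappa$, but into
no complete one. In particular, a $\sigma$-complete orthomodular lattice need
not embed into a complete one, even if infinite joins need not be preserved.
This follows from a coding theorem: for every $\Pi^1_3$ property of a real
$X$, there is an orthomodular lattice, uniformly computable from $X$, that
has a completion exactly when $X$ has the property. One computable
orthomodular lattice has a completion if and only if every real is
constructible. Another has a completion if and only if $0^\#$ exists.
The main construction is a complete orthomodular lattice with a countable
subalgebra that imposes continuum many independent demands on every
complete target.
\end{abstract}

\section{Introduction}
Harding and Wang~\cite[Section~3]{HW} divide the completion problem for
orthomodular lattices (OMLs) in two. Their Problem~1 asks for embeddings
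into complete OMLs, and their Problem~2 for embeddings into
$\sigma$-complete ones. Higuchi~\cite{Higuchi} has answered both negatively
with a countable OML in which one countable join cannot be supplied.
Two questions remain. The event lattices of quantum probability are
$\sigma$-complete by assumption: can these at least be completed?
And is there a criterion that tells which OMLs can be completed?

Call an OML \emph{completable} if it has an injective homomorphism into a
complete OML. Homomorphisms are only required to preserve
$0,1,\wedge,\vee,{}'$.

\begin{theorem}[Main result]\label{thm:main}
There are computable OMLs $L_1,L_2,L_3$ with the following properties.
\begin{enumerate}
\item $L_1$ embeds into a $\kappa$-complete OML for every cardinal $\kappa$,
but is not completable. Hence for every $\kappa$ there is a
$\kappa$-complete OML that is not completable.
\item Provably in ZFC, $L_2$ is completable if and only if every real is
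constructible.
\item Provably in ZFC, $L_3$ is completable if and only if $0^\#$ exists.
\end{enumerate}
\end{theorem}

Thus $L_2$ has a completion in G\"odel's universe and has none after a Cohen
real is added. The lattice $L_3$ has none in G\"odel's universe, but has one
if there is a measurable cardinal. No criterion that is absolute between
transitive models of set theory can therefore characterize completability,
even for computable OMLs. All three examples come from one theorem.
In it, a \emph{family} is an assignment of a countable OML $L(X)$ to each
real $X$, uniformly computable from $X$.

\begin{theorem}[Coding]\label{thm:coding}
Let $\varphi(X)$ be a formula of second-order arithmetic.
\begin{enumerate}
\item If $\varphi$ is $\Pi^1_3$, there is a family such that, provably in
ZFC, $L(X)$ is completable if and only if $\varphi(X)$ holds.
\item If $\varphi$ is $\Sigma^1_4$, there is a family such that, provably in
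ZFC, $L(X)$ is completable if and only if $\varphi(X)$ holds in some forcing
extension.
\item If there is a proper class of Woodin cardinals, then for arbitrary
$\varphi$ there is a family such that $L(X)$ is completable if and only if
$\varphi(X)$ holds.
\end{enumerate}
\end{theorem}

So completability of countable OMLs is not a $\Sigma^1_3$ property, and under
the hypothesis of~(c) it is not projective.

Section~\ref{sec:general} contains the lemmas that hold in arbitrary OMLs.
Section~\ref{sec:lattice} constructs the lattice that expresses a universal
quantifier over reals. Section~\ref{sec:coding} codes the quantifiers, and
Section~\ref{sec:proofs} proves the two theorems. Earlier work is discussed
in Section~\ref{sec:literature}, and Section~\ref{sec:scope} lists the
set-theoretic results that we quote.

\section{Definitions}
An \emph{ortholattice} is a bounded lattice with an order-reversing
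involution $x\mapsto x'$ that is a complementation. It is an OML if $x\le y$
implies $y=x\vee(y-x)$, where $y-x=y\wedge x'$. Our OMLs are sets and satisfy
$0\ne1$. We write $x\perp y$ for $x\le y'$. An OML is
\emph{$\kappa$-complete} if all subsets of size less than $\kappa$ have joins;
\emph{$\sigma$-complete} means $\aleph_1$-complete. The Sasaki projection is
\[
 \pi_x(v)=x\wedge(x'\vee v)=x-(x\wedge v').
\]

We use these standard facts~\cite{KalmbachBook}. An ortholattice is an OML if
and only if $x<y$ implies $y\wedge x'\ne0$. A homomorphism of OMLs is
injective if it sends only $0$ to $0$. If one of three elements commutes with
the other two, the three generate a distributive sublattice
(Foulis--Holland). In a complete OML,
$x\wedge\bigvee y_i=\bigvee(x\wedge y_i)$ if $x$ commutes with every $y_i$.
The commutant of a subset is a subalgebra closed under existing joins and
meets; so the centre of a complete OML is a complete Boolean algebra.
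For $c\ne0$, the interval $[0,c]$ is an OML with complement $x\mapsto c-x$,
and $x\mapsto x\wedge c$ is a homomorphism from the commutant of $c$ onto it.

Let $L^+$ be the horizontal sum obtained by adding to $L$ two complementary
pairs of elements, each new element being comparable only with itself,
$0$ and $1$. This OML is complete if $L$ is, so $L^+$ is completable if and
only if $L$ is. For each nonzero $x\in L^+$ there is $w$ with
$x\vee w=x\vee w'=1$. Hence $L^+$ is \emph{simple}: every homomorphism from it
to an OML is injective.

\paragraph{Families.}
A \emph{real} is a member of $I=2^{\N}$. The letters $s,t,l$ denote finite
binary strings, ordered by extension. We write $t^-$ for a nonempty $t$
without its last digit, $I_s$ for the set of reals extending $s$, and $B|n$
for the first $n$ digits of a real $B$.

A \emph{family} assigns to each $X\in I^k$ an OML $L(X)$ with a generating
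sequence, so that a single algorithm with oracle $X$ decides whether two terms
in the generators are equal in $L(X)$. For $k=0$ we speak of a
\emph{computable} OML. If $L$ is a family, so is $L^+$.
By compactness, the set of parameters at which a given equation holds is
clopen and can be computed. These clopen sets define the family in every
forcing extension as well, and $L(X)$ is unchanged for old $X$.
Forcing always means set forcing, possibly trivial.

\section{Lemmas in an arbitrary OML}\label{sec:general}

Fix elements $u,v$ of an OML, and call $x$ \emph{null} if $\pi_x(v)\perp u$.
Every element orthogonal to $u$ or to $v$ is null. Embeddings preserve
both nullity and its failure.

\begin{lemma}\label{lem:null}
In a $\sigma$-complete OML, a countable join of pairwise orthogonal null
elements is null. If $x\le y$ are null, so is $y-x$.
\end{lemma}
\begin{proof}
Let $x=\bigvee x_n$ be such a join. Put $w=\bigvee\pi_{x_n}(v)$ and
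$k=\bigvee(x_n\wedge v')$. Then $k\perp w$, $k\vee w=x$ and $k\le x\wedge v'$.
Hence $\pi_x(v)\le x-k=w\perp u$.

For the second statement put $p=\pi_y(v)$ and $\bar x=y-x$. For $z\le y$ we
have $z\wedge p'=z\wedge v'$, so $\pi_z(v)=\pi_z(p)$. The Foulis--Holland
theorem, applied below $y$, gives
\[
 p\vee\pi_x(p)=p\vee\bigl(x\wedge(\bar x\vee p)\bigr)
 =(p\vee x)\wedge(p\vee\bar x)\ge\pi_{\bar x}(p).
\]
The left side is orthogonal to $u$.
\end{proof}

\begin{lemma}[Two constraints on a target]\label{lem:constraints}
In a $\sigma$-complete OML the following hold.
\begin{enumerate}
\item If $a_0,a_1,\ldots$ are pairwise orthogonal and every $a_n\vee a_{n+1}$
is null, then $a_0$ is null.
\item If $d_0\ge d_1\ge\cdots$, every $d_n-d_{n+1}$ is null, and $d_0$ is not
null, then $\bigwedge d_n\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), grouping consecutive terms shows that $\bigvee_{n\ge0}a_n$ and
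$\bigvee_{n\ge1}a_n$ are both null. Their difference is $a_0$.
In (b), the element $d_0-\bigwedge d_n=\bigvee(d_n-d_{n+1})$ is null, so it is
not $d_0$.
\end{proof}

\begin{lemma}[Gluing along an adjunction]\label{lem:glue}
Let $D,C$ be OMLs with maps $\theta:D\to C$ and $\rho:C\to D$ such that
$\theta x\le y\iff x\le\rho y$. Suppose that orthogonal elements of $D$ have
comparable images under $\theta$. Then there is an OML $N(D,C)$ with intervals
$[0,d]=D$ and $[0,e]=C$ in which, for $x\in D$ and $y\in C$,
\begin{equation}\label{eq:glue}
 x\perp y\quad\Longleftrightarrow\quad\theta x\perp y .
\end{equation}
It is complete if $D$ and $C$ are. It is generated by $D\cup C$, and its
operations are computable from those of $D,C$ and from $\theta,\rho$.
If subalgebras $D_0,C_0$ are mapped into each other by $\theta,\rho$, then
$N(D_0,C_0)$ is a subalgebra of $N(D,C)$.
\end{lemma}
\begin{proof}
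The set $S=\{(x,y):\theta x\perp y\}$ is a down-set of $D\times C$.
For $p=(x,y)\in D\times C$ put
\[
 p^\circ=\bigl(x'\wedge\rho(y'),\ y'\wedge(\theta x)'\bigr).
\]
For $q=(\hat x,\hat y)$, the inequality $q\le p^\circ$ says that
$\hat x\perp x$, $\hat y\perp y$, $\theta\hat x\perp y$ and
$\theta x\perp\hat y$. It is therefore symmetric in $p,q$. For $p,q\in S$ it
says that $p\perp q$ in $D\times C$ and $p\vee q\in S$.

Let $N(D,C)$ consist of $S$ and a disjoint copy $S^*=\{p^*:p\in S\}$. Extend
the order of $S$ by
\[
 p\le q^*\iff p\le q^\circ,\qquad p^*\le q^*\iff q\le p .
\]
No member of $S^*$ is below a member of $S$. This is a partial order with
bounds $0,0^*$, and exchanging $p$ with $p^*$ reverses it.

Let $F,G\subseteq S$ be finite, or arbitrary if $D$ and $C$ are complete.
Put $j=\bigvee F$ and $m=j^\circ\wedge\bigwedge G$ in $D\times C$.
The upper bounds of $F\cup G^*$ in $S^*$ are the $r^*$ with $r\in S$ and
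$r\le m$. If $G=\emptyset$ and $j\in S$, then $j$ is the least upper bound.
Otherwise there is no upper bound in $S$. We claim that then $m\in S$, so that
$m^*$ is the least upper bound. This is clear if $G\ne\emptyset$.
Suppose $j=(x,y)\notin S$, and write $j^\circ=(\hat x,\hat y)$.
The element $\theta\hat x$ is orthogonal to $y$ and $\theta x$ is not, so
$\theta x\nleq\theta\hat x$. Since $x\perp\hat x$, the hypothesis gives
$\theta\hat x\le\theta x\perp\hat y$. Thus $j^\circ\in S$, proving the claim.

In particular $p\vee p^*=(p^\circ\wedge p)^*=0^*$, and $N(D,C)$ is an
ortholattice. To check orthomodularity, note that if $p<q$ in $S$, then $q-p$
is a nonzero lower bound of $q$ and $p^*$. This deals with both $p<q$ and
$q^*<p^*$. If $p<q^*$, then $(p\vee q)^*$ is a nonzero lower bound of $q^*$
and $p^*$.

Take $d=(1,0)$ and $e=(0,1)$. The remaining assertions follow from the
description of the order and the joins.
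\end{proof}

\begin{lemma}[Forcing]\label{lem:forcing}\leavevmode
\begin{enumerate}
\item An OML that is completable in a forcing extension is completable.
\item Let $C$ be a complete OML with centre $Z$, and let $G$ be a generic
ultrafilter on $Z$. Identify $x,y\in C$ when $x\wedge z=y\wedge z$ for some
$z\in G$. The quotient $C/G$ is a complete OML in $V[G]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) After restricting to a condition, it is forced that $\dot f$ embeds $L$
into a complete OML $\dot C$. The names for elements of $\dot C$, modulo forced
equality, have a set of representatives. By the maximum principle they form an
OML, whose order is forced inequality. Given a set of names, a name for the
join of their values is its least upper bound. The map
$a\mapsto\dot f(\check a)$ embeds $L$ into this complete OML.

(b) The quotient is an OML with $0\ne1$. Let $\dot Y$ name a subset $Y$ of $C$.
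Put $b_x=\|\check x\in\dot Y\|\in Z$ and $c=\bigvee_{x\in C}(x\wedge b_x)$.
If $x\in Y$, then $b_x\in G$ and so $[x]\le[c]$. Suppose that $[y]$ is another
upper bound, and let $z\in G$ force this. For fixed $x\in C$, the elements
$z_1\in Z$ with $x\wedge z_1\le y$ are dense below $z\wedge b_x$. Taking their
join gives $x\wedge b_x\wedge z\le y$. Taking the join over $x$ gives
$c\wedge z\le y$, so $[c]\le[y]$.
\end{proof}

\section{The explicit lattice over Cantor space}\label{sec:lattice}
We need a binary tree of elements to which Lemma~\ref{lem:constraints}(b)
applies along every branch, in a complete OML to which Lemma~\ref{lem:glue}
applies.

\subsection{Points and tiles}
Let $\Lambda$ consist of $0=(\emptyset,\emptyset)$ and all pairs
$(J,\varepsilon)$ with $\emptyset\ne J\subseteq I$ and
$\emptyset\ne\varepsilon\subseteq\{+,-\}$, ordered by inclusion in both
coordinates. It is a complete lattice whose joins are coordinatewise unions.
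For $c=(J,\varepsilon)$ write $|c|=J$, and call the members of $\varepsilon$
the \emph{signs} of $c$. Put
\[
 w_s^+=(I_s,\{+\}),\qquad w_s^-=(I_s,\{-\}),\qquad
 d_s=w_s^+\vee w_s^- .
\]

We define a set of \emph{points}, each with two ends $\lo p,\hi p\in\Lambda$.
For all $b<c$ in $\Lambda$ there is an \emph{ordinary} point $[b,c]$. For every
nonempty string $t$ there are four further points, said to have
\emph{index} $t$:
\[
\begin{array}{c|ccc}
 p & [b,c] & a_t^\pm & r_t^\pm\\[2pt]\hline
 \lo p & b & d_t & w_t^\pm\rule{0pt}{13pt}\\[2pt]
 \hi p & c & w_{t^-}^\pm & w_{t^-}^\pm
\end{array}
\]
Every point satisfies
\begin{equation}\label{eq:ends}
 |\lo p|\subseteq|\hi p|\ne\emptyset,\qquad \hi p\nleq\lo p ,
\end{equation}
and $\lo p<\hi p$ unless $p$ is an \emph{$a$-point}, that is, some $a_t^\pm$.

Write $p\prec q$ for $\hi p\le\lo q$. This relation is irreflexive, but not
transitive through $a$-points. Declare $p\perp q$ if $p\prec q$, or $q\prec p$,
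or $\{p,q\}$ is one of the \emph{linked pairs}
\[
 \{r_t^+,a_t^+\},\qquad\{a_t^+,a_t^-\},\qquad\{a_t^-,r_t^-\}.
\]
Two points of the same index are orthogonal only if they are linked.
Distinct $a$-points are orthogonal exactly when their indices are comparable.
The construction is symmetric in the two signs.

For a set $Y$ of points, $Y^\perp$ is the set of points orthogonal to all its
members. As for any symmetric irreflexive relation, the sets with $Y=Y^\pp$
form a complete ortholattice. Call it $D$. A \emph{clique} is a set of pairwise
orthogonal points.

A \emph{tile} is a linked pair or the singleton of an ordinary point.
The tiles $\{a_t^+,a_t^-\}$ are \emph{mixed}. Each tile $T$ has a
\emph{span} $[\lo T,\hi T]$, which is an ordinary point: the spans of
$\{[b,c]\}$, $\{a_t^\pm,r_t^\pm\}$ and $\{a_t^+,a_t^-\}$ are $[b,c]$,
$[w_t^\pm,w_{t^-}^\pm]$ and $[d_t,d_{t^-}]$. In the relation $\prec$, a tile
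stands for its span.

\begin{lemma}\label{lem:tile}
A point $p$ lies in $T^\perp$ if and only if $p\prec T$ or $T\prec p$.
\end{lemma}
\begin{proof}
Sufficiency holds because $\lo T\le\lo q$ and $\hi q\le\hi T$ for $q\in T$.
Necessity is clear for singletons. If $T=\{a_t^+,r_t^+\}$ and $p\in T^\perp$,
then $p$ is not linked to $r_t^+$, which has the same ends as $T$.
If $T$ is mixed and $p\in T^\perp$, then $p$ is linked to neither member.
Either $\hi p\le d_t$, or $\lo p\ge w_{t^-}^+\vee w_{t^-}^-=d_{t^-}$.
\end{proof}

Suppose that a clique is a disjoint union of tiles. Two applications of
Lemma~\ref{lem:tile} show that their spans are pairwise orthogonal, so $\prec$
orders these tiles linearly. Call the clique \emph{full} if, whenever its tiles
are partitioned into an initial segment $\mathcal P$ and a final segment
$\mathcal Q$, either possibly empty,
\begin{equation}\label{eq:full}
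 \bigvee_{T\in\mathcal P}\hi T=\bigwedge_{T\in\mathcal Q}\lo T .
\end{equation}

\begin{lemma}\label{lem:full}
Every maximal clique is full.
\end{lemma}
\begin{proof}
Let $E$ be any clique. It has at most two points of index $t$, and two such
points form a tile. We show that if it has exactly one, a second can be added.
If the given point is $r_t^+$, then $a_t^+$ can be added, by
Lemma~\ref{lem:tile}.

Suppose that it is $a=a_t^+$. Every other $y\in E$ satisfies $y\prec a$ or
$a\prec y$. If $\hi y\le w_t^+$ for all $y\prec a$ in $E$, then $r_t^+$ can be
added. Otherwise some $y_0\prec a$ in $E$ has the sign $-$ in $\hi y_0$.
For $y\in E$ with $a\prec y$ we have
\[
 |\lo y_0|\subseteq|\hi y_0|\subseteq I_t\subsetneq I_{t^-}
 \subseteq|\lo y|\subseteq|\hi y| .
\]
So $y\nprec y_0$, and $y,y_0$ are not linked. Hence $y_0\prec y$, and $\lo y$
has the sign $-$. It follows that $a_t^-\prec y$. Since $a_t^-$ and $a$ have the
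same lower end, $a_t^-$ can be added.

Finally, if $E$ is a union of tiles and the two sides of~\eqref{eq:full} are
$b<c$, then $[b,c]$ can be added.
\end{proof}

\subsection{Orthomodularity}

\begin{lemma}\label{lem:split}
Let $E$ be a full clique. If $p\not\perp q$, where $p=q$ is allowed, then some
member of $E$ is orthogonal to neither $p$ nor $q$. Consequently,
\begin{equation}\label{eq:split}
 F^\pp=(E\setminus F)^\perp\qquad\text{for all }F\subseteq E .
\end{equation}
\end{lemma}
\begin{proof}
If $p$ or $q$ is in $E$, it is the required member. Assume that neither is.
Among the tiles of $E$, those with $x\nprec T$ form an initial segment
$\mathcal P_x$, and those with $T\nprec y$ form a final segment $\mathcal Q_y$,
for any points $x,y$. If these segments are disjoint, then~\eqref{eq:full} gives
\[
 \hi x\le\bigwedge_{T\notin\mathcal P_x}\lo T
 =\bigvee_{T\in\mathcal P_x}\hi T\le\lo y .
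\]
But $x\nprec y$ for all $x,y\in\{p,q\}$. So the smaller of
$\mathcal P_p,\mathcal P_q$ meets the smaller of $\mathcal Q_p,\mathcal Q_q$,
and some tile $T$ lies in all four segments.

If $T$ is a singleton, its member is as required. If $T=\{a_t^\pm,r_t^\pm\}$,
then $r_t^\pm$ is as required, since the only point linked to it is in $E$.
Let $T=\{a_t^+,a_t^-\}$. By Lemma~\ref{lem:tile}, neither $p$ nor $q$ is
orthogonal to both members. We are therefore done unless, after possibly
exchanging $p$ and $q$, we have $p\perp a_t^+$ and $q\perp a_t^-$.
Then $p=r_t^+$, or else $\lo p\ge w_{t^-}^+$ and $\lo p\ngeq d_{t^-}$. In both
cases the only sign of $\lo p$ is $+$. Likewise the only sign of $\lo q$ is $-$.

The indices of the mixed tiles of $E$ are pairwise comparable, so they are
initial segments of a real $B$. Let $\mathcal Q$ be the final segment generated
by the mixed tiles. Each of its tiles has lower end at least $(\{B\},\{+,-\})$.
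By~\eqref{eq:full}, the join of the upper ends of the remaining tiles has both
signs. These upper ends form a chain, so there is $T_1\notin\mathcal Q$ such
that $\hi T_1$ has both signs. Then $T_1\in\mathcal Q_p\cap\mathcal Q_q$.
Also $T_1\in\mathcal P_p\cap\mathcal P_q$, because $T_1\prec T$.
As $T_1$ is not mixed, one of the earlier cases applies.

It follows that every point of $F^\perp$ is orthogonal to every point of
$(E\setminus F)^\perp$. This gives one inclusion in~\eqref{eq:split}, and the
other follows from $F\subseteq(E\setminus F)^\perp$.
\end{proof}

\begin{remark}
The choice of $B$ is the one place where $I$ must contain every branch of the
binary tree.
\end{remark}

\begin{lemma}\label{lem:span}
For every set $Y$ of points there is a clique $F$ with $F^\pp=Y^\pp$.
\end{lemma}
\begin{proof}
The connected components of $Y$ under $\not\perp$ are mutually orthogonal, and
so are their closures. We may thus assume that $Y$ is connected and has at
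least two points. Put
\[
 b=\bigwedge_{y\in Y}\lo y,\qquad c=\bigvee_{y\in Y}\hi y .
\]
If some member of $Y$ is not an $a$-point, then $b<c$. Otherwise two members
have incomparable indices, and $b=0<c$. So $h=[b,c]$ is a point, and
$\{h\}^\perp\subseteq Y^\perp$. Put $G=Y^\perp\setminus\{h\}^\perp$.
We show that $G$ is a clique orthogonal to $\{h\}^\perp$.

Let $q\in G$. Then $Y$ is contained in neither $\{y:y\prec q\}$ nor
$\{y:q\prec y\}$. If $q$ is not an $a$-point, these two sets, together with
$\{a_t^\pm\}$ when $q=r_t^\pm$, partition $\{q\}^\perp$ into mutually
orthogonal parts. This contradicts the assumptions on $Y$. So $q$ is an
$a$-point, say $q=a_t^+$. Now $\{q\}^\perp$ is the union of
\begin{align*}
 P&=\{y:y\prec q\},\\
 Q&=\{a_l^\pm:l\le t\}\setminus\{q\},\\
 R&=\{r_t^+\}\cup\{y:q\prec y,\ y\text{ not an $a$-point}\}.
\end{align*}
Each point of $Q$ is orthogonal to all other points of $P\cup Q$. Since
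$Y\nsubseteq P$, connectedness shows that $Y$ meets $R$. Hence $\hi q\le c$.

There is also $y\in Y$ with $q\nprec y$. It lies in $P\cup\{a_t^-,r_t^+\}$, so
\begin{equation}\label{eq:witness}
 |\lo y|\subseteq I_t,\qquad|\hi y|\cap I_t\ne\emptyset .
\end{equation}
Hence $b\le d_t=\lo q$. Together with $\hi q\le c$, this makes $q$ orthogonal
to $\{h\}^\perp$. Moreover, if $l$ is incomparable with $t$,
then~\eqref{eq:witness} rules out $y\prec a_l^\pm$, $a_l^\pm\prec y$, and a link
between $y$ and $a_l^\pm$. So $a_l^\pm\notin Y^\perp$. The members of $G$ thus
have comparable indices, and $G$ is a clique.

Extend $\{h\}$ to a full clique $\{h\}\sqcup F_0$. By~\eqref{eq:split},
$F_0^\pp=\{h\}^\perp$. So $F_0\cup G$ is a clique with closure $Y^\perp$.
Extend it to a full clique $(F_0\cup G)\sqcup F$. By~\eqref{eq:split},
$F^\pp=Y^\pp$.
\end{proof}

\begin{theorem}\label{thm:D}
$D$ is a complete OML.
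\end{theorem}
\begin{proof}
Let $A_1\subseteq A_2$ in $D$, with $A_2\cap A_1^\perp=\emptyset$. Choose cliques
with $F^\pp=A_1$ and $G^\pp=A_2^\perp$. Then $F\sqcup G$ is a clique, and it is
maximal since $(F\cup G)^\perp=\emptyset$. By Lemma~\ref{lem:full}
and~\eqref{eq:split}, $A_1=G^\perp=A_2$.
\end{proof}

\subsection{Supports and a computable subalgebra}
For a set $A$ of points and for $J\subseteq I$, put
\[
 \supp A=\bigcup_{p\in A}|\hi p|,\qquad
 \delta(J)=\{p:|\hi p|\subseteq J\},\qquad \delta_s=\delta(I_s).
\]
No point has lower end $1$, so $\{[c,1]\}^\perp=\{p:\hi p\le c\}$ for $c<1$.
Hence $\delta(J)\in D$. Define $u,v\in D$ by
\[
 u=\{[w_\emptyset^+,1]\}^\pp,\qquad v=\{[w_\emptyset^-,1]\}^\pp .
\]

\begin{lemma}\label{lem:properties}\leavevmode
\begin{enumerate}
\item $\supp A\subseteq J$ if and only if $A\subseteq\delta(J)$, and
$\delta(\emptyset)=0$.
\item Orthogonal elements of $D$ have comparable supports.
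\item With respect to $u,v$, every $\delta_{t^-}-\delta_t$ is null, and
$\delta_\emptyset=1$ is not.
\item $D$ has a computable subalgebra $D_0$ that contains $u$, $v$ and
$\delta(J)$ for all clopen $J$, and whose elements have clopen supports.
The maps $\supp$ and $\delta$ between $D_0$ and the clopen sets are computable.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate.

(b) If $p\perp q$, then $|\hi p|$ and $|\hi q|$ are comparable, by
\eqref{eq:ends} and the list of links. Let $A_1\perp A_2$ and
$\supp A_1\nsubseteq\supp A_2$. Choose $p\in A_1$ with
$|\hi p|\nsubseteq\supp A_2$. Then $|\hi q|\subseteq|\hi p|$ for all $q\in A_2$.

(c) The points $a_t^\pm$ lie in $\delta_{t^-}$. By Lemma~\ref{lem:tile}
and~\eqref{eq:ends}, $\delta_{t^-}\cap\{a_t^+,a_t^-\}^\perp=\delta_t$.
Thus $\delta_{t^-}-\delta_t$ is the orthogonal join of $\{a_t^+\}^\pp$ and
$\{a_t^-\}^\pp$. The first is orthogonal to $u$ and the second to $v$, so
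Lemma~\ref{lem:null} applies. The points defining $u$ and $v$ are not
orthogonal, so $1$ is not null.

(d) Call a point \emph{clopen} if $|\lo p|$ and $|\hi p|$ are clopen.
Such points have finite codes, and their orthogonality is decidable.
Let $D_0$ consist of the closures of finite cliques of clopen points.
The proof of Lemma~\ref{lem:full} extends such a clique $F$, effectively and in
finitely many steps, to a finite full clique $E$ of clopen points.
By~\eqref{eq:split}, $(E\setminus F)^\pp$ is the complement of $F^\pp$.
So complements can be computed, and inclusion can be decided by testing
orthogonality to a complement.

For joins, apply the proof of Lemma~\ref{lem:span} to a finite set $Y$ of clopen
points. The point $h$ is clopen. If a member of $G$ has index $t$, then some
$y\in Y$ has index $t$ or satisfies $|\hi y|\subseteq I_t$. Since $|\hi y|$ is a
nonempty clopen set, this leaves a computable finite list of candidates for $t$.
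So $G$ is finite and computable, and the proof yields a finite clique of clopen
points.

Finally, $\delta(J)$ is $1$ or the complement of the closure of a clopen point,
and $\supp F^\pp=\supp F$ by~(a).
\end{proof}

\section{Coding the quantifiers}\label{sec:coding}

\begin{lemma}[Arithmetical conditions]\label{lem:base}
For every $\Sigma^0_2$ formula $\varphi(X)$ there is a family such that $L(X)$
is completable if and only if $\varphi(X)$ holds.
\end{lemma}
\begin{proof}
Write $\varphi(X)$ as ``$R(X,j)$ holds for only finitely many $j$'', with $R$
computable. Order the field $\mathbb Q(\tau)$ so that $\tau$ exceeds every
rational. On a vector space over it with basis
$\mu,\nu,\alpha_0,\alpha_1,\ldots$, take the symmetric bilinear form for which
the $\alpha_n$ are orthonormal and
\[
 \langle\mu,\alpha_n\rangle=1,\quad\langle\nu,\alpha_n\rangle=(-1)^n,\quad
 \langle\mu,\mu\rangle=\langle\nu,\nu\rangle=\tau,\quad\langle\mu,\nu\rangle=0 .
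\]
The components of $\mu,\nu$ orthogonal to $\alpha_0,\ldots,\alpha_{k-1}$ have
squared length $\tau-k$ and inner product $0$ or $-1$. So the form is positive
definite. The finite-dimensional subspaces and their orthogonal complements
therefore form an OML, whose operations are computed by finite linear algebra.

Let $u,v,a_n$ be the lines through $\mu,\nu,\alpha_n$. The projection of $\nu$ to
$a_n\vee a_{n+1}$ is $\pm(\alpha_n-\alpha_{n+1})$, so this element is null.
The element $a_0$ is not null. Let $k(m)$ be the number of $j<m$ with $R(X,j)$,
and let $L(X)$ be generated by $u$, $v$ and the $a_{k(m)}$ for $m\in\N$.

If $k$ is bounded, $L(X)$ consists of subspaces of one finite-dimensional space
and complements of such subspaces. It has finite height and is complete.
If $k$ is unbounded, $L(X)$ contains every $a_n$ and is not completable, by
Lemma~\ref{lem:constraints}(a).
\end{proof}

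For the next two lemmas, fix a family $L(X,B)$ of simple OMLs.
Let $L^\exists(X)$ be the subalgebra of $\prod_{B\in I}L(X,B)$ generated by the
given generators, regarded as functions of $B$, and the characteristic
functions $z_s$ of the sets $I_s$. The $z_s$ are central. Any two elements agree
on a clopen set of coordinates, computable from $X$. So $L^\exists$ is a family.
Evaluation at $B$ maps $L^\exists(X)$ onto $L(X,B)$, and
\begin{equation}\label{eq:stalk}
 y_1(B)=y_2(B)\quad\Longleftrightarrow\quad
 y_1\wedge z_{B|n}=y_2\wedge z_{B|n}\text{ for some }n .
\end{equation}
The same description of $L^\exists(X)$ is valid in every forcing extension.

\begin{lemma}[Existential quantifier]\label{lem:exists}
If $L^\exists(X)$ is completable, then in some forcing extension there is a real
$B$ such that $L(X,B)$ is completable. Conversely, if such reals are dense in
$I$ in some forcing extension, then $L^\exists(X)$ is completable.
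\end{lemma}
\begin{proof}
Let $L^\exists(X)$ be a subalgebra of a complete OML $C$. Replacing $C$ by the
commutant of the $z_s$, we may assume that these are central in $C$.
Let $G$ be generic for the centre. The strings $s$ with $z_s\in G$ are the
initial segments of a real $B$. By~\eqref{eq:stalk}, the homomorphism
$L^\exists(X)\to C/G$ factors through $L(X,B)$. The induced map is injective by
simplicity, and $C/G$ is complete in $V[G]$ by Lemma~\ref{lem:forcing}(b).

For the converse, work in the extension. Distinct elements of $L^\exists(X)$
differ on a nonempty clopen set. So $L^\exists(X)$ embeds into a product of
completions of the $L(X,B)$, taken over the dense set. Now apply
Lemma~\ref{lem:forcing}(a).
\end{proof}

\begin{lemma}[Universal quantifier]\label{lem:forall}
There is a family $L^\forall$ such that $L^\forall(X)$ is completable if and only
if $L(X,B)$ is completable for every real $B$.
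\end{lemma}
\begin{proof}
For a product $C=\prod_{B\in I}C_B$ of OMLs, let $\theta:D\to C$ send $A$ to the
characteristic function of $\supp A$, and put $\rho y=\delta(\{B:y(B)=1\})$.
By Lemma~\ref{lem:properties}(a),(b), these maps satisfy the hypotheses of
Lemma~\ref{lem:glue}. If each $C_B$ contains $L(X,B)$ as a subalgebra, they
restrict to maps between $D_0$ and $L^\exists(X)$, by
Lemma~\ref{lem:properties}(d). The restrictions are computable from $X$ and do
not depend on the $C_B$. Thus
\[
 L^\forall(X)=N\bigl(D_0,L^\exists(X)\bigr)
\]
is a family. If every $L(X,B)$ is completable, choose the $C_B$ complete. Then
$L^\forall(X)$ is a subalgebra of the complete OML $N(D,C)$.

Conversely, let $L^\forall(X)$ be a subalgebra of a complete OML $M$, and fix a
real $B$. In the notation of Lemma~\ref{lem:glue}, $d=\delta_\emptyset$ and
$e=z_\emptyset$. By~\eqref{eq:glue},
\begin{equation}\label{eq:transfer}
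 d\wedge e'=0,\qquad\delta_s\perp e-z_s\quad\text{for all }s .
\end{equation}
Form $\delta_B=\bigwedge_n\delta_{B|n}$ and $z_B=\bigwedge_nz_{B|n}$ in $M$.
Sasaki projections between elements of $[0,d]$ are the same in the interval as
in the whole lattice. So Lemmas~\ref{lem:properties}(c)
and~\ref{lem:constraints}(b) give $\delta_B\ne0$. By~\eqref{eq:transfer},
$\delta_B$ is orthogonal to $\bigvee_n(e-z_{B|n})=e-z_B$, but not to $e$.
Hence $z_B\ne0$.

The element $z_B$ commutes with all of $L^\exists(X)\subseteq[0,e]$.
So $y\mapsto y\wedge z_B$ is a homomorphism from $L^\exists(X)$ to the complete
OML $[0,z_B]$. By~\eqref{eq:stalk} it factors through $L(X,B)$, and the induced
map is injective by simplicity.
\end{proof}

\section{Nonembedding and \texorpdfstring{$\kappa$}{kappa}-complete targets}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:coding}]
Say that a family \emph{represents} $\varphi$ if ZFC proves that $L(X)$ is
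completable exactly when $\varphi(X)$ holds. The equivalence then holds in all
forcing extensions. Passing to $L^+$, we may always take a representing family
to be simple.

Every $\Pi^1_1$ formula is equivalent to one of the form $\forall B\,\psi(X,B)$
with $B$ ranging over $I$ and $\psi$ in $\Sigma^0_2$: code members of Baire space
by reals with infinitely many ones. So $\Pi^1_1$ formulas are represented, by
Lemmas~\ref{lem:base} and~\ref{lem:forall}.

Suppose that all $\Pi^1_k$ formulas are represented, and let $\varphi(X)$ be
$\exists B\,\psi(X,B)$ with $\psi$ in $\Pi^1_k$. Replace $\psi(X,B)$ by the
statement that $\psi(X,\tilde B)$ holds for some $\tilde B$ differing from $B$ in
finitely many places. This is again $\Pi^1_k$, it does not change $\varphi$, and
its set of witnesses is empty or dense. Lemma~\ref{lem:exists} now gives a family
such that
\begin{equation}\label{eq:step}
 L(X)\text{ is completable}\quad\Longleftrightarrow\quad
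 \varphi(X)\text{ holds in some forcing extension}.
\end{equation}
For $k=1$, Shoenfield absoluteness shows that this family represents $\varphi$.
So $\Sigma^1_2$ formulas are represented, and Lemma~\ref{lem:forall} gives~(a).
Then~\eqref{eq:step} with $k=3$ gives~(b).

For (c), add to ZFC the existence of a proper class of Woodin cardinals in the
definition of representation. This hypothesis is preserved by set forcing, and it
makes all projective statements with real parameters absolute to forcing
extensions. So Lemma~\ref{lem:forall} and~\eqref{eq:step} can be alternated
through all levels.
\end{proof}

Targets that are only $\kappa$-complete behave quite differently.

\begin{lemma}\label{lem:kappa}
If a countable OML $L$ embeds into a $\sigma$-complete OML, then it embeds into a
$\kappa$-complete OML for every $\kappa$. This property is $\Pi^1_2$ in the
operation tables of $L$.
\end{lemma}
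\begin{proof}
Take the carrier of $L$ to be a subset of $\N$. Build infinitary terms from
constants $a\in L$ by forming $p'$ for a term $p$ and $\bigvee P$ for any set $P$
of terms. Put $p\vee q=\bigvee\{p,q\}$ and $p\wedge q=(p'\vee q')'$.
Consider the following calculus of inequalities. Its axioms are $p\le p$,
$p\le\bigvee P$ for $p\in P$, and both directions of each substitution instance of
the OML identities and of each entry in the operation tables of $L$. Its rules are
transitivity, the inference from $p\le q$ to $q'\le p'$, and the inference from
$p\le q$ for all $p\in P$ to $\bigvee P\le q$. A derivation is a sequence of
inequalities indexed by an ordinal, each an axiom or a consequence of earlier ones.
Say that $L$ \emph{collapses} if $a\le0$ is derivable for some nonzero $a\in L$.

Suppose that $L$ does not collapse, and let $\kappa$ be regular and uncountable.
The terms of hereditary size less than $\kappa$, modulo mutual derivability, form
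an OML in which $\bigvee P$ is the join of $P$. It is $\kappa$-complete by
regularity, and the constants embed $L$ into it.

The statement that $L$ collapses is $\Sigma_1$ in the language of set theory.
By L\'evy absoluteness, if it holds then there is a hereditarily countable
derivation. All terms in such a derivation can be evaluated in any
$\sigma$-complete OML containing $L$, and the calculus is sound there. So no such
OML exists.

Both embedding properties are thus equivalent to the absence of a hereditarily
countable derivation of some $a\le0$. A $\Pi_1$ statement about the hereditarily
countable sets is $\Pi^1_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Choose a $\Pi^1_3$ set $P\subseteq\N$ that is not $\Pi^1_2$.
Theorem~\ref{thm:coding}(a) gives uniformly computable OMLs $L(n)$ such that $L(n)$
is completable exactly when $n\in P$. Let $Q$ be the set of $n$ for which $L(n)$
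embeds into a $\sigma$-complete OML. Then $P\subseteq Q$, and $Q$ is $\Pi^1_2$ by
Lemma~\ref{lem:kappa}. So there is $n\in Q\setminus P$. Put $L_1=L(n)$.
By the same lemma, $L_1$ embeds into a $\kappa$-complete OML for each $\kappa$.
No OML containing $L_1$ is completable.

(b) The set of constructible reals is $\Sigma^1_2$, so the statement that every
real is constructible is $\Pi^1_3$. Apply Theorem~\ref{thm:coding}(a).

(c) The existence of $0^\#$ is a $\Sigma^1_3$ statement, and it holds in a forcing
extension only if it holds in the ground model. Apply
Theorem~\ref{thm:coding}(b).
\end{proof}

\begin{remark}
For $\kappa=\aleph_1$, the term algebra $M$ built over $L_1$ has at most
$2^{\aleph_0}$ elements. So $M^+$ is a $\sigma$-complete OML of size at most the
continuum that has no homomorphism at all into a nontrivial complete OML.
\end{remark}

\section{Relation to the cited literature}\label{sec:literature}
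The closest earlier result is Higuchi's~\cite{Higuchi}. From it we take the
strategy of letting Sasaki projections constrain a join that exists only in the
target. Its obstruction already applies to $\sigma$-complete targets, so it cannot
occur inside a $\sigma$-complete OML. By Lemma~\ref{lem:kappa}, no derivation with
joins of any size shows that $L_1$ is not completable. The term algebra over $L_1$
has all set-indexed joins, and the obstruction is that it cannot be replaced by a
set. This recalls the theorem of Gaifman~\cite{Gaifman} and Hales~\cite{Hales} that
there is no free complete Boolean algebra on countably many generators.

Other known results concern special varieties or special completions.
The variety generated by a finite OML is closed under MacNeille
completion~\cite{BGHR}. MacNeille, regular and canonical completions do not preserve
orthomodularity in general, and a modular ortholattice need not embed into a complete
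modular one; see~\cite[Section~3]{HW}. We know of no earlier separation of complete
from $\sigma$-complete orthomodular targets.

Several of the tools have older sources. Ordinary points, with orthogonality given by
$\prec$, are the ingredients of Kalmbach's construction~\cite{Kalmbach77}, whose
MacNeille completion was analysed by Harding~\cite{Harding91}. The points
$a_t^\pm,r_t^\pm$ are the new feature of $D$. Testing orthomodularity on maximal
orthogonal sets goes back to Dacey~\cite{Dacey}, and Lemma~\ref{lem:glue} is in the
tradition of Greechie's pasting~\cite{Greechie}. Lemma~\ref{lem:constraints}(a) is an
Eilenberg swindle; the conflict between infinite orthonormal sequences and
non-archimedean scalars is familiar from Sol\`er's theorem~\cite{Soler}.
Lemma~\ref{lem:forcing} adapts the usual treatment of two-step iterations of complete
Boolean algebras~\cite[Chapter~16]{Jech}.

\section{Scope and separate questions}\label{sec:scope}
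\paragraph{Quoted set theory.}
Besides the basic theory of forcing and of the analytical hierarchy, we use these
results from~\cite{Jech}: $\Sigma^1_2$ statements are absolute to forcing extensions;
true $\Sigma_1$ statements with hereditarily countable parameters have hereditarily
countable witnesses, and are $\Sigma^1_2$ in codes for the parameters; the
constructible reals form a $\Sigma^1_2$ set; ``$X=0^\#$'' is $\Pi^1_2$; and set forcing
does not add $0^\#$. Only Theorem~\ref{thm:coding}(c) goes beyond ZFC. It uses Woodin's
theorem that a proper class of Woodin cardinals makes projective truth invariant under
set forcing~\cite{Larson}.

\paragraph{Explicitness.}
The proofs produce algorithms for $L_2$ and $L_3$ from the defining formulas.
The lattice $L_1$ is selected from an explicit sequence by a diagonal argument.
The proofs have not been machine-checked.

\paragraph{Questions.}
Our lattices are given by infinitely many generators and relations, and we do not
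decide whether complete and $\sigma$-complete OMLs satisfy the same equations.
Nor do we determine the exact complexity of completability for countable OMLs:
Theorem~\ref{thm:coding} gives lower bounds, while the definition is $\Sigma_2$ in the
language of set theory.

\end{document}
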